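\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aut}{Aut}

\title[Mixed Frobenius structures in the local A-model]
{A direct construction of the mixed Frobenius structures in the local A-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

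\begin{abstract}
Konishi and Minabe proved that local Gromov--Witten invariants define
mixed Frobenius structures on the cohomology of weak Fano toric surfaces
and of $\PP^3$. We give a direct proof. The axioms hold for degree reasons,
whatever the values of the invariants, and the generating series converges
by a count of plane trees.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a direct proof of the two main theorems of
Konishi and Minabe \cite[Theorems 8.8 and 9.3]{KM}.
They are restated below as Theorems \ref{thm:surface} and \ref{thm:P3}.
They say that if $X$ is a weak Fano toric surface or $\PP^3$, then the
local quantum cup product on $H^*(X,\C)$ belongs to an explicit
holomorphic mixed Frobenius structure (MFS).
We prove them with the stronger axioms adopted in the sequel \cite{KM2},
and we include a proof of convergence.

The two steps of the proof are described first, and then compared with earlier work.
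All algebras are finite dimensional over $\C$, commutative and associative,
with a unit $\one$. We grade cohomology by half the usual degree, so that
$H_p=H^{2p}(X,\C)$, and we write $\beta\cdot x=\int_\beta x$ for a curve class
$\beta$ and $x\in H_1$.

\subsection{The axioms}
The local quantum cup product has the form
$$x\circ y=x\cup y+\partial_x\partial_y\Psi$$
for a homogeneous vector-valued function $\Psi$.
This form implies all the differential conditions in the definition of an MFS
(\S\ref{sec:MFS}).
What remains is the associativity of the product and its compatibility
with the filtration and the bilinear forms.
For a surface, a product of three classes of positive degree is zero, and
these conditions follow at once (\S\ref{sec:surface}).
For $\PP^3$, they come down to the fact that one function occurs twice
in the multiplication table (\S\ref{sec:P3}).
No relation among the Gromov--Witten invariants is needed.

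\subsection{Convergence}
Geometry therefore enters only in showing that the generating series
of the invariants converges (\S\ref{sec:convergence}).
Torus localization writes this series as a sum over trees.
We give the torus weights complex values whose ratios at each fixed point
are not real, which keeps the denominators away from zero.
The only factor which can then grow faster than exponentially is a factorial
at each vertex. These factorials count the ways of drawing the tree in the plane,
and the number of plane trees grows exponentially.

\subsection{Relation to earlier work}
The proof in \cite{KM} starts from the Frobenius manifold given by the big quantum
cohomology of $V=\PP(\mathcal{O}_X\oplus K_X)$.
It sets one Novikov variable to zero, builds an MFS from a nilpotent vector field,
and passes to a transversal slice.
The invariants of $V$ are compared with the local invariants by virtual localization.
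Convergence is quoted from Iritani \cite[Theorem 1.3]{Iritani}, whose proof uses
toric mirror symmetry and the quantum Lefschetz theorem.
In \cite[Theorem 6.4]{KM2}, a formal MFS is obtained for any concave bundle as a
limit of equivariant twisted quantum cohomology.
Shamoto \cite{Shamoto} recovers the surface case from a limit of the quantum
$D$-module of $V$ and an unfolding theorem.
These constructions explain where the filtration comes from, and they apply
in other situations. Our proof of the two theorems uses none of them.
Its only input from Gromov--Witten theory is the localization formula,
stated as Theorem \ref{thm:localization}.

Several of our ideas have precedents.
Potential vector fields of an MFS appear in \cite[Lemma 4.3]{KM2}, and
the case $\Psi=0$ of our Lemma \ref{lem:potential} is in \cite[Proposition 4.8]{KM2}.
Associativity for degree reasons is familiar from Calabi--Yau threefolds
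(see e.g.\ \cite[Chapter 8]{CoxKatz}).
The method of proving convergence by estimating the localization sum at generic weights
is due to Iritani. He announced it in \cite{Iritani} and carried it out in
\cite{Iritani2}, in every genus, for the untwisted invariants of projective manifolds
with a torus action having isolated fixed points and isolated one dimensional orbits.
Section \ref{sec:convergence} is a self-contained genus zero version of that method,
with the twist by $K_X$ added. The convergence statement itself is not new.
A reader who is willing to quote it, as is done in \cite{KM},
needs only \S\S\ref{sec:MFS}--\ref{sec:P3}.

\section{The mixed Frobenius structure}\label{sec:MFS}

\subsection{Definition}
All objects in this section are holomorphic.
A bilinear form on a quotient $I_k/I_{k-1}$ is also regarded as a form on $I_k$.

\begin{definition}\label{def:MFS}
Suppose that a complex manifold $M$ is equipped with
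\begin{itemize}
\item a flat torsion free connection $\nabla$ on $TM$ and a vector field $E$,
\item an algebra structure $\circ$ on the fibers of $TM$, with unit $\one$,
\item an increasing filtration $(I_k)_{k\in\Z}$ of $TM$ by subbundles, with $I_k=0$ for
$k\ll0$ and $I_k=TM$ for $k\gg0$,
\item a nondegenerate symmetric bilinear form $(~,~)_k$ on each $I_k/I_{k-1}$.
\end{itemize}
These data are an \emph{MFS of reference charge $D\in\C$} if the following
conditions hold for local vector fields $x,y,z$.
\begin{itemize}
\item[(M1)] $\nabla\one=0$, $\nabla\nabla E=0$, and $(\nabla_z\circ)(x,y)$ is symmetric
in $x,y,z$.
\item[(M2)] $[E,x\circ y]-[E,x]\circ y-x\circ[E,y]=x\circ y$.
\item[(M3)] $\nabla$ preserves $I_k$, and for $x,y\in I_k$,
$$z(x,y)_k=(\nabla_zx,y)_k+(x,\nabla_zy)_k~.$$
\item[(M4)] $[E,-]$ preserves $I_k$, and for $x,y\in I_k$,
$$E(x,y)_k-([E,x],y)_k-(x,[E,y])_k=(2-D+k)(x,y)_k~.$$
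\item[(M5)] $I_k$ is an ideal, and $(z\circ x,y)_k$ is symmetric in $x,y\in I_k$.
\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Definition 4.5]{KM2} with charges $D_k=D-k$.
The original definition \cite[Definition 6.2]{KM} asks for less in two places.
It requires (M2) only for $x\in I_k$ and modulo $I_{k-1}$.
Instead of the symmetry in (M1), it requires $(\nabla_wc_k)(x,y,z)$ to be symmetric
in $z,w$, where $c_k(x,y,z)=(x,z\circ y)_k$ for $x,y\in I_k$.
This follows from (M1), because (M3) gives
$(\nabla_wc_k)(x,y,z)=(x,(\nabla_w\circ)(z,y))_k$.
So our results hold for both definitions.
\end{remark}

\subsection{Construction by a homogeneous potential}
Let $H=\bigoplus_{p\geq0}H_p$ be a graded algebra with product $\cup$.
We write $|x|$ for the degree of a homogeneous element $x$, and
$\tau_p$ for the component of $\tau\in H$ in $H_p$.
Let $M\subset H$ be open and let $\nabla$ be the trivial connection on $TM=M\times H$.
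We identify $x\in H$ with the constant vector field $\partial_x$, and put
\begin{equation}\label{Euler}
E(\tau)=\sum_p(1-p)\,\tau_p~.
\end{equation}

Let $\Psi=\sum_s\Psi_s:M\to H$ be a holomorphic map whose components
$\Psi_s:M\to H_s$ satisfy
\begin{equation}\label{homogeneous}
\partial_{\one}\Psi_s=0~,\qquad E\,\Psi_s=(2-s)\,\Psi_s~,
\end{equation}
and set
\begin{equation}\label{product}
x\circ y=x\cup y+\partial_x\partial_y\Psi\qquad(x,y\in H)~.
\end{equation}
Let $0\subset\cdots\subset I_k\subset\cdots\subset H$ be a finite filtration by graded
subspaces. Let $(~,~)_k$ be nondegenerate symmetric forms on $I_k/I_{k-1}$ such that,
for homogeneous $x,y\in I_k$,
\begin{equation}\label{form-degree}
(x,y)_k=0\quad\text{unless}\quad|x|+|y|=D-k~.
\end{equation}

\begin{lemma}\label{lem:potential}
If the product \eqref{product} is associative and satisfies {\rm (M5)}, then the above
data form an MFS of reference charge $D$ on $M$.
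\end{lemma}

\begin{proof}
The product is commutative, and $\one$ is its unit by \eqref{homogeneous}.
For a homogeneous $x\in H$ we have
\begin{equation}\label{bracket}
[E,x]=(|x|-1)\,x~.
\end{equation}
Since $I_k$ is spanned by such constant fields, $\nabla$ and $[E,-]$ preserve it.
The identities in (M1)--(M4) are tensorial, so we may take $x,y,z$ constant and homogeneous.

Condition (M1) holds since $\one$ is constant, $E$ is linear and
$(\nabla_z\circ)(x,y)=\partial_x\partial_y\partial_z\Psi$.
Both sides of (M3) are zero.
The left hand side of (M4) is $(2-|x|-|y|)(x,y)_k$, so (M4) follows from
\eqref{form-degree}.
Finally, \eqref{homogeneous} and \eqref{bracket} show that the function
$\partial_x\partial_y\Psi_s$ is an eigenfunction of $E$ with eigenvalue $|x|+|y|-s$.
So is $(x\cup y)_s$, which is constant and vanishes unless $s=|x|+|y|$. Hence
$$
[E,x\circ y]=\sum_s\big((|x|+|y|-s)+(s-1)\big)(x\circ y)_s=(|x|+|y|-1)\,x\circ y~.
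$$
Together with \eqref{bracket}, this gives (M2).
\end{proof}

Associativity is automatic when one of the three factors is $\one$, and so is the
symmetry in (M5) when $z=\one$. In the next two sections $H_0=\C\one$, so we need only
consider factors, and elements $z$, in $H_{\geq1}$.

\section{Local quantum cohomology of weak Fano toric surfaces}\label{sec:surface}

\subsection{Results}
Let $S$ be a weak Fano toric surface, that is, a smooth projective toric surface
with $-K_S$ nef and big. Let $H=H^*(S,\C)$, let $\pt\in H_2$ be the class of a point,
and put $K=c_1(K_S)$. Then $\kappa=\int_SK^2$ is positive.

Let $\Mbar_{0,m}(S,\beta)$ be the stack of $m$-pointed genus zero stable maps of class
$\beta$. We write $ev_i$ for the evaluation maps and $\mu$ for the map forgetting the
last marked point. For an effective class $\beta$ with $\beta\cdot K<0$, the local
Gromov--Witten invariant is
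\begin{equation}\label{N-surface}
N_\beta=\int_{[\Mbar_{0,0}(S,\beta)]^{vir}}\eu(R^1\mu_*ev_1^*K_S)~,
\end{equation}
where $\eu$ is the Euler class. We put $N_\beta=0$ for all other $\beta$. Consider the series
\begin{equation}\label{series}
F(\tau_1)=\sum_\beta N_\beta\,e^{\beta\cdot\tau_1}\qquad(\tau_1\in H_1)~.
\end{equation}
Let $U\subset H_1$ be the largest open set on which it converges absolutely and
locally uniformly, and let
\begin{equation}\label{domain}
M=\{\tau\in H\mid\tau_1\in U\}~.
\end{equation}
On $U$ the series is holomorphic and can be differentiated term by term.

\begin{definition}
The local quantum cup product at $\tau\in M$ is the commutative product with unit $\one$
such that $H_{\geq1}\circ\pt=0$ and
\begin{equation}\label{product-surface}
x\circ y=\Big(\int_Sx\cup y+\sum_\beta(\beta\cdot x)(\beta\cdot y)(\beta\cdot K)\,
N_\beta\,e^{\beta\cdot\tau_1}\Big)\,\pt\qquad(x,y\in H_1)~.
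\end{equation}
\end{definition}

The filtration and the bilinear forms of \cite{KM} are
\begin{equation}\label{filtration-surface}
I_0=0~,\quad I_1=\C K\oplus\C\,\pt~,\quad I_2=I_3=H_{\geq1}~,\quad I_4=H~,
\end{equation}
\begin{equation}\label{forms-surface}
\begin{split}
&(K,\pt)_1=1~,\qquad(K,K)_1=(\pt,\pt)_1=0~,\\
&(x,y)_2=\int_Sx\cup y-\frac1\kappa\int_SK\cup x\,\int_SK\cup y\qquad(x,y\in H_1)~,\\
&(\one,\one)_4=\kappa~.
\end{split}
\end{equation}

\begin{theorem}[{\cite[Theorem 8.8]{KM}}]\label{thm:surface}
{\rm (i)} The set $U$ contains a neighborhood of the large radius limit. That is,
there is $R>0$ such that $\tau_1\in U$ whenever $\mathrm{Re}\,(\ell\cdot\tau_1)<-R$
for all torus invariant curves $\ell\subset S$.\\
{\rm (ii)} With the trivial connection and the vector field \eqref{Euler}, the data
\eqref{product-surface}--\eqref{forms-surface} are an MFS of reference charge four on $M$.
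\end{theorem}

\begin{remark}
In \cite{KM} the underlying manifold is written as $H^*(S,\C)$, and the restriction
to the domain of convergence is left implicit (cf.\ \cite[Remark 8.4]{KM}).
The restriction is necessary. For the $(-1)$-curve $\ell$ on the blow-up of $\PP^2$
at a point, the multiple cover formula \cite{Manin} gives $N_{d\ell}=d^{-3}$,
so the series \eqref{product-surface} diverges for $\mathrm{Re}\,(\ell\cdot\tau_1)>0$
when $x=y$ is ample.
\end{remark}

\subsection{Proof of Theorem \ref{thm:surface}}
Part (i) is proved in \S\ref{sec:convergence}.
For (ii), we apply Lemma \ref{lem:potential} with
$$\Psi=(\partial_KF)\,\pt~.$$
Then \eqref{product} is the product \eqref{product-surface}.
Condition \eqref{homogeneous} holds because $\Psi$ takes values in $H_2$ and
depends only on $\tau_1$.

The forms $(~,~)_1$, $(~,~)_2$, $(~,~)_4$ pair elements of total degree $3$, $2$, $0$
respectively, which is \eqref{form-degree} with $D=4$.
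The first and the last are clearly nondegenerate.
Since $\kappa\neq0$, we have an orthogonal decomposition $H_1=\C K\oplus K^\perp$ for the
intersection form. The form $(~,~)_2$ is the intersection form on
$K^\perp\cong I_2/I_1$, so it is also nondegenerate.

The rest follows from
$$H_{\geq1}\circ H_{\geq1}\subset\C\,\pt~,\qquad H_{\geq1}\circ\pt=0~.$$
Any product of three elements of $H_{\geq1}$ is zero, so $\circ$ is associative.
Any subspace between $\C\,\pt$ and $H_{\geq1}$ is an ideal, so every $I_k$ is an ideal.
An element $z\in H_{\geq1}$ acts by zero on $I_k/I_{k-1}$ for $k\geq2$, and for $k=1$ we have
$$(z\circ K,\pt)_1=0=(z\circ\pt,K)_1~.$$
This proves (M5). \qed

\section{Local quantum cohomology of $\PP^3$}\label{sec:P3}

\subsection{Results}
Let $H=H^*(\PP^3,\C)$, let $\gamma_p\in H_p$ be the $p$-th power of the hyperplane class,
and write $\tau=\sum_{p=0}^3t_p\gamma_p$. We identify a curve class with its degree.
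For $\beta>0$, the local Gromov--Witten invariant is
\begin{equation}\label{N-P3}
N_\beta=\int_{[\Mbar_{0,1}(\PP^3,\beta)]^{vir}}
ev_1^*\gamma_2\cup\eu(R^1\mu_*ev_2^*K_{\PP^3})~.
\end{equation}
We define $F(t_1)=\sum_{\beta>0}N_\beta\,e^{\beta t_1}$, $U$ and $M$ as in
\eqref{series} and \eqref{domain}, and put
$$a(t_1)=1-4F''(t_1)=1-4\sum_{\beta>0}\beta^2N_\beta\,e^{\beta t_1}~.$$

\begin{definition}
The local quantum cup product at $\tau\in M$ is the commutative product with unit
$\gamma_0=\one$ such that
\begin{equation}\label{product-P3}
\gamma_1\circ\gamma_1=a\,\gamma_2+t_2\,a'\,\gamma_3~,\quad
\gamma_1\circ\gamma_2=a\,\gamma_3~,\quad
\gamma_i\circ\gamma_j=0\quad(i+j\geq4)~.
\end{equation}
\end{definition}

The filtration and the bilinear forms of \cite{KM} are
\begin{equation}\label{filtration-P3}
I_0=0~,\quad I_1=\cdots=I_4=H_{\geq1}~,\quad I_5=H~,
\end{equation}
\begin{equation}\label{forms-P3}
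(\gamma_i,\gamma_j)_1=-\tfrac14\,\delta_{i+j,4}\quad(1\leq i,j\leq3)~,\qquad
(\one,\one)_5=4^3~.
\end{equation}

\begin{theorem}[{\cite[Theorem 9.3]{KM}}]\label{thm:P3}
{\rm (i)} The set $U$ contains a half plane $\mathrm{Re}\,t_1<-R$.\\
{\rm (ii)} With the trivial connection and the vector field \eqref{Euler}, the data
\eqref{product-P3}--\eqref{forms-P3} are an MFS of reference charge five on $M$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:P3}}
Part (i) is proved in \S\ref{sec:convergence}.
For (ii), we apply Lemma \ref{lem:potential} with
$$\Psi=-4F(t_1)\,\gamma_2-4\,t_2F'(t_1)\,\gamma_3~.$$
Then \eqref{product} is the product \eqref{product-P3}.
Condition \eqref{homogeneous} holds because $\Psi$ is independent of $t_0$, while
$Et_1=0$ and $Et_2=-t_2$.
The forms \eqref{forms-P3} are nondegenerate and satisfy \eqref{form-degree} with $D=5$.

The table \eqref{product-P3} shows that $\gamma_i\circ\gamma_j\in H_{\geq i+j}$.
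Thus $H_{\geq1}$ is an ideal, and it acts by zero on $I_5/I_4$.
Let $i,j,l\geq1$. The products $(\gamma_i\circ\gamma_j)\circ\gamma_l$ and
$\gamma_i\circ(\gamma_j\circ\gamma_l)$ are both zero unless $i=j=l=1$, and in that case
they agree by commutativity. So $\circ$ is associative.

It remains to see that $(\gamma_l\circ\gamma_i,\gamma_j)_1$ is symmetric in $i,j$.
It vanishes when $i+j+l>4$. The only other case with $i\neq j$ is
$l=1$, $\{i,j\}=\{1,2\}$, and there
$$(\gamma_1\circ\gamma_1,\gamma_2)_1=-\frac a4=(\gamma_1\circ\gamma_2,\gamma_1)_1~.$$
This proves (M5). \qed

\begin{remark}
In both theorems, the proof of (ii) works for an arbitrary holomorphic function $F$ on an
open subset of $H_1$. Hence the MFS extends along any analytic continuation of $F$.
The same proof works for a formal series $F$. In that form it applies to the even
cohomology of any smooth projective surface with $\kappa\neq0$.
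\end{remark}

\section{Convergence}\label{sec:convergence}
In this section $X$ is a weak Fano toric surface or $\PP^3$.
We put $n=\dim X$ and $m=n-2$, so that $N_\beta$ is an integral over $\Mbar_{0,m}(X,\beta)$.
Let $T$ be the dense torus of $X$. By an invariant curve we mean the closure of a
one dimensional orbit. It is isomorphic to $\PP^1$ and is determined by its two fixed points.

\subsection{Result}
Part (i) of Theorems \ref{thm:surface} and \ref{thm:P3} is the following statement.

\begin{proposition}\label{prop:convergence}
There is $R>0$ such that $\sum_\beta|N_\beta\,e^{\beta\cdot\tau_1}|$ converges uniformly on
$$U_R=\{\tau_1\in H_1\mid\mathrm{Re}\,(\ell\cdot\tau_1)<-R
\text{ for all invariant curves }\ell\}~.$$
\end{proposition}

Note that $U_R$ contains all sufficiently negative multiples of an ample class.
The proof is given in \S\ref{sec:proof-convergence}.

\subsection{The sum over trees}
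A \emph{decorated tree} $\Gamma$ is a finite tree with at least one edge, together with
a fixed point $p_v\in X$ for each vertex $v$, an integer $d_\ep\geq1$ for each edge $\ep$,
and, if $m=1$, one marked vertex. The points attached to the two ends of an edge $\ep$
must be the two fixed points of an invariant curve $\ell_\ep$. We put
$$\beta(\Gamma)=\sum_\ep d_\ep[\ell_\ep]~,\qquad d(\Gamma)=\sum_\ep d_\ep~.$$
Let $\val(v)$ be the number of edges at $v$. Let $m_v=1$ if $v$ is marked, and $m_v=0$
otherwise. Sums over $\Gamma$ are taken over isomorphism classes.

For $\beta\neq0$, the components of the fixed locus of $T$ in $\Mbar_{0,m}(X,\beta)$
correspond to the decorated trees with $\beta(\Gamma)=\beta$.
The domain of a map $f:C\to X$ in the component of $\Gamma$ is a union of pieces $C_\ep$
and $C_v$. Here $C_\ep\cong\PP^1$ is the cover of $\ell_\ep$ of degree $d_\ep$ totally
ramified over the two fixed points, and $C_v$ is a point or a connected curve of genus zero,
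mapped to $p_v$.

The tangent weights at a fixed point $p$ form a basis of the character lattice of $T$.
The weight $k_p$ of $K_X$ at $p$ is minus their sum.
We call these $n+1$ characters \emph{the weights at $p$}.
Any two of them are linearly independent.
Let $w_{v,\ep}$ be the weight of $T_{p_v}\ell_\ep$, and put
$$z_v=\sum_{\ep\ni v}\frac{d_\ep}{w_{v,\ep}}~.$$

From now on Euler classes are equivariant.
For an edge $\ep$, choose one end $v$ and write $w=w_{v,\ep}$, $d=d_\ep$.
The normal bundle of $\ell_\ep$ is a sum of equivariant line bundles $L_1,\ldots,L_{n-1}$.
Let $L$ be one of these or $K_X|_{\ell_\ep}$. If $L$ has degree $r$ and weight $w'$ at $p_v$,
then
\begin{equation}\label{b}
b_\ep(L):=\frac{\eu(H^1(C_\ep,f^*L))}{\eu(H^0(C_\ep,f^*L))}=
\begin{cases}
\displaystyle\prod_{j=0}^{rd}\Big(w'-\frac jd\,w\Big)^{-1}&(r\geq0)~,\\[3mm]
\displaystyle\prod_{j=1}^{-rd-1}\Big(w'+\frac jd\,w\Big)&(r<0)~.
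\end{cases}
\end{equation}
Set
\begin{equation}\label{factors}
\begin{split}
h_\ep&=\frac{(-1)^d\,d^{2d-1}}{(d!)^2\,w^{2d}}\prod_{i=1}^{n-1}b_\ep(L_i)~,\\
g_v&=\eu(T_{p_v}X)^{\val(v)-1}\;z_v^{\,\val(v)+m_v-3}\prod_{\ep\ni v}\frac{d_\ep}{w_{v,\ep}}~.
\end{split}
\end{equation}

We quote the genus zero localization formula of Kontsevich \cite{Kontsevich} and
Graber--Pandharipande \cite{GP}. See \cite[\S4]{LS} for a derivation which covers all
smooth toric varieties. The integrals of $\psi$-classes at the vertices have already been
evaluated in $g_v$, and the factor $1/d$ for the deck transformations of $C_\ep$ is included
in $h_\ep$.

\begin{theorem}\label{thm:localization}
Let $\alpha$ be an equivariant class on $\Mbar_{0,m}(X,\beta)$, $\beta\neq0$, whose degree is
the virtual dimension. Suppose that its restriction to the fixed component of each
$\Gamma$ is a polynomial $\alpha_\Gamma$ in the characters of $T$. Then
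\begin{equation}\label{localization}
\int_{[\Mbar_{0,m}(X,\beta)]^{vir}}\alpha
=\sum_{\beta(\Gamma)=\beta}\frac{\alpha_\Gamma}{|\Aut\Gamma|}\prod_\ep h_\ep\prod_vg_v~.
\end{equation}
In particular, the rational function on the right is constant.
\end{theorem}

We apply this to the integrands of \eqref{N-surface} and \eqref{N-P3}.
For $\PP^3$, fix an equivariant lift of $\gamma_2$, and let $\gamma_\Gamma$ be its
restriction to the fixed point of the marked vertex. For a surface, let $\gamma_\Gamma=1$.
Put
$$\tilde h_\ep=b_\ep(K_X)\,h_\ep~,\qquad\tilde g_v=k_{p_v}^{\val(v)-1}g_v~.$$

\begin{lemma}\label{lem:sum}
If $\beta\cdot c_1(K_X)<0$, then
\begin{equation}\label{tree-sum}
N_\beta=\sum_{\beta(\Gamma)=\beta}\frac{\gamma_\Gamma}{|\Aut\Gamma|}
\prod_\ep\tilde h_\ep\prod_v\tilde g_v~.
\end{equation}
\end{lemma}

\begin{proof}
For a stable map $f:C\to X$ of class $\beta$, the bundle $f^*K_X$ has degree $\leq0$ on
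every component of $C$ and negative degree on at least one. Hence $H^0(C,f^*K_X)=0$, and
$\mathcal{R}=R^1\mu_*ev_{m+1}^*K_X$ is a vector bundle of rank $-\beta\cdot c_1(K_X)-1$.
So in both cases the degree of the integrand is the virtual dimension
$-\beta\cdot c_1(K_X)+n-3+m$.

For maps in the component of $\Gamma$, tensor the exact sequence
$$0\to\mathcal{O}_C\to\bigoplus_\ep\mathcal{O}_{C_\ep}\oplus\bigoplus_v\mathcal{O}_{C_v}
\to\bigoplus_v\bigoplus_{\ep\ni v}\mathcal{O}_{C_v\cap C_\ep}\to0$$
with $f^*K_X$ and take cohomology. Since $H^1(C_v,\mathcal{O}_{C_v})=0$, we get
$$[\mathcal{R}]=\sum_\ep\big([H^1(C_\ep,f^*K_X)]-[H^0(C_\ep,f^*K_X)]\big)
+\sum_v(\val(v)-1)\,[K_X|_{p_v}]$$
in equivariant $K$-theory. We read this identity on the product of the moduli spaces
of the curves $C_v$, which is a finite cover of the component.
There the terms on the right are trivial bundles, acted on by a finite cover of $T$.
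Thus $\eu(\mathcal{R})$ restricts to $\prod_\ep b_\ep(K_X)\prod_vk_{p_v}^{\val(v)-1}$,
and \eqref{tree-sum} follows from \eqref{localization}.
\end{proof}

\begin{example}
For the class of a line in $\PP^2$ there are three trees, each with one edge.
If $w,w'$ are the tangent weights at one end, then $b_\ep(K_X)=w'(w'-w)=b_\ep(L_1)^{-1}$.
So $\tilde h_\ep=-w^{-2}$, and the two vertex factors are $w$ and $-w$.
Each tree contributes $1$, and we find the known value $N_\beta=3$.
\end{example}

\subsection{Two estimates}
Choose a homomorphism from the character lattice to $\C$ such that
\begin{equation}\label{generic}
\text{any two weights at the same fixed point become independent over }\R~.
\end{equation}
This is possible, since each of the finitely many pairs excludes only a proper real
algebraic subset of the space of homomorphisms.
We now regard all weights as complex numbers.

\begin{lemma}\label{lem:factors}
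No denominator in \eqref{tree-sum} vanishes, and there is a constant $A\geq1$, independent
of $\Gamma$, such that
$$|\gamma_\Gamma|\leq A~,\qquad|\tilde h_\ep|\leq A^{d_\ep}~,\qquad
|\tilde g_v|\leq(\val(v)-1)!\,A^{d_v}~,$$
where $d_v=\sum_{\ep\ni v}d_\ep$.
\end{lemma}

\begin{proof}
The weights form a finite set of nonzero numbers, and $\gamma_\Gamma$ takes finitely many
values. Below, $A_1,A_2,\ldots$ are constants independent of $\Gamma$.

Consider an edge of degree $d$. We have $d^{2d-1}/(d!)^2\leq e^{2d}$.
Each product in \eqref{b} has at most $|r|d+1$ factors. Each factor, or its inverse,
lies on the segment $\{w'+\theta w\mid-|r|\leq\theta\leq|r|\}$.
This segment is compact, and it misses $0$ by \eqref{generic}.
Only finitely many triples $(w,w',r)$ occur. Hence $|\tilde h_\ep|\leq A_1^d$.

Consider a vertex $v$, and put $s=\val(v)+m_v-3$.
Since $1\leq\val(v)\leq d_v$ and $d_\ep\leq2^{d_\ep}$, the product of the factors of
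$\tilde g_v$ other than $z_v^s$ has absolute value at most $A_2^{d_v}$.
We also have $|z_v|\leq A_3d_v$. If $s\geq0$, then
$$|z_v|^s\leq s!\,e^{|z_v|}\leq(\val(v)-1)!\;e^{A_3d_v}~.$$
If $s<0$, then $s\geq-2$ and $\val(v)\leq2$. So $z_v$ is $d/w$ or $d/w+d'/w'$, where $d,d'$
are positive integers and $w,w'$ are tangent weights at $p_v$.
These weights are equal or independent over $\R$.
Thus $z_v$ is a nonzero element of one of finitely many discrete subgroups
$\Z w^{-1}+\Z(w')^{-1}$ of $\C$. It is therefore bounded away from zero, and $|z_v|^s\leq A_4$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\chi$ be the number of fixed points of $X$. For every $\delta\geq1$,
$$\sum_{d(\Gamma)=\delta}\frac1{|\Aut\Gamma|}\prod_v(\val(v)-1)!\;\leq\;(8\chi^2)^\delta~.$$
\end{lemma}

\begin{proof}
Choose a root in each $\Gamma$, taking the marked vertex if there is one.
Each vertex $v$ has at least $\val(v)-1$ children.
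So there are at least $\prod_v(\val(v)-1)!$ ways of ordering the children of every vertex,
that is, of making $\Gamma$ a plane rooted tree.
Two orderings give isomorphic decorated plane rooted trees only if they differ by an
element of $\Aut\Gamma$. Moreover, a decorated plane rooted tree determines $\Gamma$.
Hence the sum is at most the number of decorated plane rooted trees with $\sum d_\ep=\delta$.

There are $\frac1{k+1}\binom{2k}k\leq4^k$ plane rooted trees with $k$ edges.
For each of them there are at most $\chi^{k+1}$ choices of the $p_v$ and
$\binom{\delta-1}{k-1}$ choices of the $d_\ep$. The total is at most
\begin{equation*}
\sum_{k=1}^\delta4^k\chi^{k+1}\binom{\delta-1}{k-1}
\leq4^\delta\chi^{\delta+1}2^{\delta-1}\leq(8\chi^2)^\delta~.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:convergence}}\label{sec:proof-convergence}
For $\tau_1\in U_R$ we have $|e^{\beta(\Gamma)\cdot\tau_1}|\leq e^{-R\,d(\Gamma)}$.
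Note also that $\sum_vd_v=2d(\Gamma)$.
Every nonzero $N_\beta$ is given by \eqref{tree-sum}, so Lemmas \ref{lem:factors} and
\ref{lem:count} yield
\begin{equation*}
\begin{split}
\sum_\beta\sup_{\tau_1\in U_R}|N_\beta\,e^{\beta\cdot\tau_1}|
&\leq A\sum_\Gamma\frac{(A^3e^{-R})^{d(\Gamma)}}{|\Aut\Gamma|}\prod_v(\val(v)-1)!\\
&\leq A\sum_{\delta\geq1}\big(8\chi^2A^3e^{-R}\big)^\delta~.
\end{split}
\end{equation*}
This is finite when $e^R>8\chi^2A^3$. The proposition follows, and the proofs of
Theorems \ref{thm:surface} and \ref{thm:P3} are complete. \qed

\end{document}
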